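# A short proof that the aggregated HSIC test of independence is adaptive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Laurent, Marrel and Meynaoui showed that an aggregation of Gaussian HSIC tests reaches the minimax separation rate over every Sobolev ball, up to an iterated logarithm. We give a short, self-contained proof of this result, for the same test and all smoothness parameters. For the upper bound, a direct moment estimate, obtained by integrating along a spanning forest, replaces the Hoeffding decomposition and the concentration inequalities for $U$-statistics. It gives an oracle inequality with explicit constants that do not depend on the dimensions. For the lower bound, we use Ingster's method with alternatives that all lie in the Sobolev ball. Finally, the same moment estimate covers the tests calibrated by permutation.

## 1. Introduction to the problem

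The Hilbert–Schmidt independence criterion (HSIC) of [6] is a standard kernel measure of dependence between two random vectors. The power of the associated test depends on the bandwidths of the kernels. Following the aggregation scheme of [4], Albert, Laurent, Marrel and Meynaoui [1] combine many bandwidths in one test.

Their main result is that, in total dimension $d$, this test has separation rate at most of order $(\log\log n/n)^{2\delta/(4\delta+d)}$ over Sobolev balls of any smoothness $\delta>0$, while no test does better than $n^{-2\delta/(4\delta+d)}$ [1, Theorem 3, Corollary 3 and Theorem 4]. We reprove both halves.

### 1.1 Earlier proofs of adaptivity

The hard step is to bound the $(1-\alpha)$-quantile of the statistic under independence with only a factor $\log(1/\alpha)$. In [1], the statistic is split into degenerate $U$-statistics of orders 2, 3 and 4. These are handled by an inequality of Giné, Latała and Zinn [5] and two inequalities of Arcones and Giné [2].

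Later works study related tests. Li and Yuan [13] work asymptotically with a studentized statistic. Kim, Balakrishnan and Wasserman [12] obtain exponential bounds for permuted $U$-statistics from Hoeffding's averaging [8] and symmetrization.

The closest work is that of Schrab, Kim, Guedj and Gretton [16]. They pair the observations, calibrate the resulting statistic of order two by a wild bootstrap, and obtain the adaptive rate from a Rademacher chaos inequality and estimates of [1]. Both their statistic and their threshold differ from those of [1]. They also treat the full statistic calibrated by permutation, for $\delta\ge d/4$.

We keep the averaging over pairs from [8, 12, 16]. We then bound the moments directly (Lemma 2), using only that the paired kernel is centered, bounded, and integrable in each variable. The rate bounds need nothing beyond Plancherel's formula and the inequalities of Jensen, Markov and Cauchy–Schwarz. No result of [1] is used.

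Several ingredients are borrowed.

- Up to constants, Lemma 2 could be deduced from [5]. What we offer is its short proof and its use here.
- Encoding moments by multigraphs goes back to Wigner, and Kane and Nelson [11] use it for sparse quadratic forms. Integration along spanning trees is usual for random geometric graphs [14].
- Bounding the variance by the signal is a device of [4, 1]. Two-sample analogues of Proposition 1 and of inequality (2.4) appear in [7].
- The lower bound follows Ingster's method [9, 10].

### 1.2 Framework and notation

We observe $n\ge4$ i.i.d. vectors $Z_i=(X_i,Y_i)\in\mathbb R^p\times\mathbb R^q$ with density $f$ and marginal densities $f_1,f_2$. The law of the sample is $P_f$. Put
$$d=p+q,\qquad \psi=f-f_1\otimes f_2 .$$
The null hypothesis is $\psi=0$. Throughout, we assume

$$\boldsymbol{\mathcal A_1}:\quad \max\{\|f\|_\infty,\|f_1\|_\infty,\|f_2\|_\infty\}\le M\ \text{ for some }M\ge1,$$

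and we write $A=4M^2$. In particular, $\psi\in\mathbb L_1\cap\mathbb L_2$.

For $\delta,R,R'>0$, let $\mathcal S=\mathcal S^\delta_d(R,R')$ be the set of densities such that $f,f_1,f_2$ are bounded by $R'$ and
$$(2\pi)^{-d}\int\|u\|^{2\delta}|\hat\psi(u)|^2\,du\le R^2,\qquad\text{where }\hat\psi(u)=\int\psi(z)e^{i\langle u,z\rangle}dz .$$
Following [3], the uniform separation rate of a $\{0,1\}$-valued test $\Delta$ is
$$\rho(\Delta,\mathcal S,\beta)=\inf\big\{\rho>0:\ P_f(\Delta=0)\le\beta\ \text{ for all }f\in\mathcal S\text{ with }\|\psi\|_2>\rho\big\}.$$
The error levels $\alpha$ and $\beta$ always lie in $(0,1)$.

### 1.3 Reminder on HSIC measures

Fix bandwidths $\lambda\in(0,\infty)^p$ and $\mu\in(0,\infty)^q$, and set
$$v=\lambda_1\cdots\lambda_p\,\mu_1\cdots\mu_q,\qquad h=\max\{\lambda_1,\dots,\lambda_p,\mu_1,\dots,\mu_q\}.$$
Let $k$ and $l$ be the centered Gaussian densities with covariances $\operatorname{diag}(\lambda_i^2)$ and $\operatorname{diag}(\mu_j^2)$. Then $K=k\otimes l$ is an even probability density. Since $d\ge2$,
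$$\|K\|_\infty=\frac{(2\pi)^{-d/2}}{v}\le\frac1{4v},\qquad e^{-h^2\|u\|^2/2}\le\hat K(u)\le1. \tag{1.1}$$
The HSIC of $f$ is
$$\theta=\iint K(z-z')\psi(z)\psi(z')\,dz\,dz'=(2\pi)^{-d}\int\hat K\,|\hat\psi|^2. \tag{1.2}$$
Expanding $\psi$ gives the usual three-term formula. With $k_{ij}=k(X_i-X_j)$ and $l_{ij}=l(Y_i-Y_j)$, the estimator used in [1] is
$$U=\frac{(n-4)!}{n!}\sum_{i,j,r,s\ \mathrm{distinct}}k_{ij}\,(l_{ij}-2l_{jr}+l_{rs}). \tag{1.3}$$

Section 2 treats a single bandwidth, Section 3 the aggregated test, and Section 4 the lower bound. Theorems 1 to 4 imply the theorems with the same numbers in [1]. Appendix A states the extension to permuted tests, and Appendix B contains the proofs.

## 2. Single HSIC tests

### 2.1 The test and its reduction to order two

Let $q^{\lambda,\mu}_{1-\alpha}$ be the $(1-\alpha)$-quantile of $U$ under $P_{f_1\otimes f_2}$. The single test of level $\alpha$ is
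$$\Delta^{\lambda,\mu}_\alpha=\mathbf 1\{U>q^{\lambda,\mu}_{1-\alpha}\}.$$

Group the sample into $m=\lfloor n/2\rfloor\ge n/3$ pairs $W_i=(Z_{2i-1},Z_{2i})$. To a pair $w=((x,y),(x',y'))$, attach the signed measure
$$\nu_w=\tfrac12\big(\delta_{(x,y)}+\delta_{(x',y')}-\delta_{(x,y')}-\delta_{(x',y)}\big),$$
where $\delta_z$ is the Dirac mass at $z$. The mean of $\nu_{W_i}$ has density $\psi$, so (1.2) suggests defining
$$H(w,w')=\iint K(z-z')\,\nu_w(dz)\,\nu_{w'}(dz'),\qquad T=\frac1{m(m-1)}\sum_{1\le i\ne j\le m}H(W_i,W_j). \tag{2.1}$$

**Lemma 1.** *The following hold under $P_f$. They also hold under $P_{f_1\otimes f_2}$, with $\psi$ replaced by $0$.*

1. *$U$ is the average of $T$ over the $n!$ orderings of the sample. Hence $\mathbb EU=\mathbb ET$, and $\mathbb E\Phi(U)\le\mathbb E\Phi(T)$ for every convex $\Phi$.*
2. *$|H|\le1/v$ and, for every $w$,*
$$\mathbb E|H(w,W_1)|\le A,\qquad \mathbb EH(w,W_1)=\int(K*\psi)\,d\nu_w .$$

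### 2.2 Second kind error in terms of HSIC

We need bounds on the variance and on the null quantile. The first comes directly from Lemma 1.

**Proposition 1.** *We have $\mathbb E_fU=\theta$ and*
$$\operatorname{Var}_f(U)\le\frac{12A\theta}{n}+\frac{36A}{n^2v}.$$

The second rests on the following general lemma, which is the key step of the paper.

**Lemma 2.** *Let $W_1,\dots,W_m$ be i.i.d., with $m\ge2$, and let $0<v\le1\le A$. Let $H$ be a symmetric measurable kernel such that, for every $w$,*
$$|H(w,\cdot)|\le1/v,\qquad\mathbb E|H(w,W_1)|\le A,\qquad\mathbb EH(w,W_1)=0 .$$
*Define $T$ as in (2.1), and put $N=m\sqrt v$. Then, for every even integer $r\ge2$,*
$$(\mathbb ET^r)^{1/r}\le2eA\,\max\Big\{\frac rN,\frac{r^2}{N^2}\Big\}.$$

We apply it under a condition slightly weaker than the one of the same name in [1]:

$$\boldsymbol{\mathcal A_2(\alpha)}:\quad v\le1\quad\text{and}\quad1<\log(1/\alpha)\le n\sqrt v .$$

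Under this condition,
$$\varepsilon:=\frac{\log(1/\alpha)}{n\sqrt v}\qquad\text{satisfies}\qquad\frac1n\le\frac1{n\sqrt v}\le\varepsilon\le1. \tag{2.2}$$

**Proposition 2.** *Under $\mathcal A_2(\alpha)$, we have $q^{\lambda,\mu}_{1-\alpha}\le550A\varepsilon$.*

Chebyshev's inequality now controls the error of the second kind.

**Theorem 1.** *Under $\mathcal A_2(\alpha)$, we have $P_f(\Delta^{\lambda,\mu}_\alpha=0)\le\beta$ whenever*
$$\theta\ge1100A\varepsilon/\beta. \tag{2.3}$$
*This holds in particular if $\|\psi\|_2^2\ge\|\psi-K*\psi\|_2^2+2200A\varepsilon/\beta$.*

### 2.3 Separation rate over Sobolev balls

By (1.1), $1\le\sqrt e\,\hat K(u)+(h\|u\|)^{2\delta}$ for all $u$. Indeed, the first term suffices when $h\|u\|\le1$, and the second suffices otherwise. Integrating against $(2\pi)^{-d}|\hat\psi|^2$ gives
$$\|\psi\|_2^2\le\sqrt e\,\theta+R^2h^{2\delta}\qquad\text{for all }f\in\mathcal S. \tag{2.4}$$
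From now on, let $C_0=7300\max\{1,R'\}^2/\beta$.

**Theorem 2.** *Under $\mathcal A_2(\alpha)$, for all $\delta,R,R'>0$,*
$$\rho(\Delta^{\lambda,\mu}_\alpha,\mathcal S,\beta)^2\le R^2h^{2\delta}+C_0\,\frac{\log(1/\alpha)}{n\sqrt v}.$$

Since $h^{2\delta}\le\sum_i\lambda_i^{2\delta}+\sum_j\mu_j^{2\delta}$, this contains the bound of [1]. Taking all bandwidths equal to $n^{-2/(4\delta+d)}$ gives the rate $n^{-2\delta/(4\delta+d)}$, but this choice requires knowing $\delta$.

## 3. Aggregated HSIC test

### 3.1 The procedure

Let $\mathcal W$ be a finite or countable set of bandwidths, with positive weights such that $\sum_{\mathcal W}e^{-\omega_{\lambda,\mu}}\le1$. For $0<u<\min_{\mathcal W}e^{\omega_{\lambda,\mu}}$, let $E_u$ be the event that at least one of the tests $\Delta^{\lambda,\mu}_{u\exp(-\omega_{\lambda,\mu})}$ rejects. These events increase with $u$. The aggregated test of [1] is
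$$\Delta_\alpha=\mathbf 1_{E_{u_\alpha}},\qquad u_\alpha=\sup\{u:\ P_{f_1\otimes f_2}(E_u)\le\alpha\}.$$

The supremum is attained, so this test has level $\alpha$. Indeed, each statistic $U$ is a non-constant analytic function of the sample, so its law has no atom and the single tests have exact level. Hence $P_{f_1\otimes f_2}(E_u)$ is 1-Lipschitz in $u$, and it tends to 1 at the right endpoint.

### 3.2 Oracle inequality

**Theorem 3.** *For all $\delta,R,R'>0$,*
$$\rho(\Delta_\alpha,\mathcal S,\beta)^2\le\inf_{(\lambda,\mu)}\left\{R^2\max_{i,j}\{\lambda_i,\mu_j\}^{2\delta}+C_0\,\frac{\log(1/\alpha)+\omega_{\lambda,\mu}}{n\sqrt{\lambda_1\cdots\lambda_p\mu_1\cdots\mu_q}}\right\},$$
*where the infimum runs over the $(\lambda,\mu)\in\mathcal W$ that satisfy $\mathcal A_2(\alpha e^{-\omega_{\lambda,\mu}})$.*

### 3.3 Adaptive rate over Sobolev balls

As in [1], take the bandwidths $2^{-j}(1,\dots,1)$ with weights $\omega_j=2\log(j\pi/\sqrt6)$, for
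$$1\le j\le J_n=\Big\lfloor\frac2d\log_2\frac n{\log n}\Big\rfloor .$$

**Corollary 1.** *For this collection, all $\delta,R,R'>0$ and all $n\ge n_0(d,\alpha,\delta)$,*
$$\rho(\Delta_\alpha,\mathcal S,\beta)\le\big(R^2+3\cdot2^{d/2}C_0\big)^{1/2}\Big(\frac{\log\log n}{n}\Big)^{2\delta/(4\delta+d)}.$$

## 4. Lower bound for the minimax rate over Sobolev balls

**Theorem 4.** *Let $\alpha+\beta<1$ and $\delta,R,R'>0$. There is a constant $c_0=c_0(d,\alpha,\beta,\delta,R,R')>0$ such that, for every $n$ and every test $\Delta$ of level $\alpha$,*
$$\rho(\Delta,\mathcal S,\beta)\ge c_0\,n^{-2\delta/(4\delta+d)}.$$

In [1], this is stated for $R'\ge1$ and large $n$. We too add bumps with random signs to a uniform density, but two standard devices shorten the argument.

First, we bound the Sobolev norm by a norm of integer order, for which disjoint bumps are orthogonal. Every choice of signs is then admissible, and no concentration argument is needed. Second, we compute the second moment of the likelihood ratio with two independent copies of the signs, which avoids the combinatorial expansion.

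All our alternatives have the same marginals. The bound therefore also applies to tests that use $f_1$ and $f_2$, as $\Delta_\alpha$ does. Together with Corollary 1, it shows that $\Delta_\alpha$ is minimax adaptive up to the iterated logarithm.

## Appendix A. Extension to the permuted tests

This appendix is not needed for the results above. Let $\tau_1,\dots,\tau_B$ be independent uniform permutations, independent of the sample. Let $U^\tau$ be the statistic (1.3) computed on $(X_i,Y_{\tau(i)})_{i\le n}$. The permuted test $\widehat\Delta^{\lambda,\mu}_\alpha$ of [1] rejects when
$$1+\#\{b:\ U^{\tau_b}\ge U\}\le\alpha(B+1).$$
It has level $\alpha$ because the $B+1$ statistics are exchangeable under independence [15, Lemma 1].

**Theorem 5.** *Assume $\mathcal A_2(\alpha)$ and $B+1\ge1/\alpha$, and put $A'=4M^4$. Then $P_f(\widehat\Delta^{\lambda,\mu}_\alpha=0)\le\beta$ whenever $\theta\ge4400A'\varepsilon/\beta$.*

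*Consequently, if $B+1\ge e^{\omega_{\lambda,\mu}}/\alpha$ for all $(\lambda,\mu)\in\mathcal W$, then Theorem 3 and Corollary 1 hold for the level-$\alpha$ test $\max_{\mathcal W}\widehat\Delta^{\lambda,\mu}_{\alpha\exp(-\omega_{\lambda,\mu})}$, for every $\delta>0$, with $C_0$ multiplied by $4\max\{1,R'\}^2$.*

## Appendix B. Proofs

We write $H_{ij}=H(W_i,W_j)$.

### B.1 Proof of Lemma 1

*Point 1.* Since $\nu_w=\frac12(\delta_x-\delta_{x'})\otimes(\delta_y-\delta_{y'})$,
$$H_{12}=\tfrac14(k_{13}-k_{14}-k_{23}+k_{24})(l_{13}-l_{14}-l_{23}+l_{24}). \tag{B.1}$$
Among the sixteen products, the two factors share both indices in four (sign $+$), one index in eight (sign $-$), and no index in four (sign $+$). Averaging over all orderings therefore gives (1.3). The same holds for each $H_{ij}$, hence for $T$. Reordering does not change the law of the sample, so Jensen's inequality concludes.

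*Point 2.* Let $\nu^+_w$ be defined as $\nu_w$ but with four plus signs. It has mass 2, so $|H|\le4\|K\|_\infty\le1/v$.

The two positive atoms of $\nu_{W_1}$ have density $f$, and the two negative ones have density $f_1\otimes f_2$. Under $P_{f_1\otimes f_2}$, all four have density $f_1\otimes f_2$. These densities are at most $M^2$. Thus, for any bounded integrable $g$,
$$\mathbb E\int g\,d\nu_{W_1}=\int g\,\psi,\qquad\mathbb E\int|g|\,d\nu^+_{W_1}\le2M^2\|g\|_1. \tag{B.2}$$
Apply this to $g=K*\nu_w$, for which $\int g\,d\nu_{W_1}=H(w,W_1)$ and $\|g\|_1\le2$. ∎

### B.2 Proof of Proposition 1

Let $G=K*\psi$. Lemma 1 and (B.2) give $\mathbb EU=\mathbb EH_{12}=\int G\psi=\theta$. Moreover, $\|G\|_2^2\le\theta$ by (1.2), because $\hat K^2\le\hat K$. By Cauchy–Schwarz, (B.2) and Lemma 1,
$$\operatorname{Cov}(H_{12},H_{13})\le\mathbb E\Big(\int G\,d\nu_{W_1}\Big)^2\le2\,\mathbb E\int G^2\,d\nu^+_{W_1}\le A\theta,\qquad\operatorname{Var}(H_{12})\le\frac{\mathbb E|H_{12}|}v\le\frac Av .$$
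Terms of $T$ with disjoint indices are independent. With $\Phi(t)=(t-\theta)^2$ in Lemma 1, we get
$$\operatorname{Var}(U)\le\operatorname{Var}(T)=\frac{4(m-2)\operatorname{Cov}(H_{12},H_{13})+2\operatorname{Var}(H_{12})}{m(m-1)}\le\frac{4A\theta}m+\frac{4A}{m^2v}.$$
It remains to use $m\ge n/3$. ∎

### B.3 Proof of Lemma 2

Expand $(\sum_{i\ne j}H_{ij})^r$. View each product $H_{i_1j_1}\cdots H_{i_rj_r}$ as a loopless multigraph with $r$ edges, whose vertices are the $V$ distinct indices that occur. We use two facts.

**(a)** A product with a vertex of degree one has mean zero. To see this, integrate over the variable at that vertex.

**(b)** If $F$ is a forest with $s$ edges, then $\mathbb E\prod_{\{i,j\}\in F}|H_{ij}|\le A^s$. To see this, integrate out the leaves one at a time.

The degrees sum to $2r$, so by (a) only products with $V\le r$ contribute. In such a product, choose a spanning forest. It touches every vertex, so its number of edges satisfies $V/2\le s\le r$. Bound the other $r-s$ factors by $1/v$ and apply (b):
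$$\mathbb E|H_{i_1j_1}\cdots H_{i_rj_r}|\le A^sv^{s-r}\le A^rv^{V/2-r}.$$
For $V\le r$, there are at most $\binom mVV^{2r}\le m^Vr^{2r}/V!$ products with $V$ vertices. Since $m(m-1)\ge m^2/2$,
$$\mathbb ET^r\le\Big(\frac{2Ar^2}{N^2}\Big)^r\sum_{V\le r}\frac{N^V}{V!}\le\Big(\frac{2Ar^2}{N^2}\Big)^re^r\max\Big\{1,\frac Nr\Big\}^r .$$
The last step uses $N^V\le r^V\max\{1,N/r\}^r$ for $V\le r$. Take $r$-th roots. ∎

### B.4 Proof of Proposition 2

Work under $P_{f_1\otimes f_2}$, where Lemma 1 supplies the hypotheses of Lemma 2. Let $r$ be the least even integer with $r\ge\log(1/\alpha)$. Then $r\le2\log(1/\alpha)$, so $r/N\le6\varepsilon$. As $\varepsilon\le1$,
$$(\mathbb EU^r)^{1/r}\le(\mathbb ET^r)^{1/r}\le72eA\varepsilon. \tag{B.3}$$
Since $72e^2<550$, Markov's inequality gives $P_{f_1\otimes f_2}(U>550A\varepsilon)\le e^{-r}\le\alpha$. ∎

### B.5 Proof of Theorems 1 and 2

Under (2.3), we have $\varepsilon\le\theta$, and Proposition 2 gives $q^{\lambda,\mu}_{1-\alpha}\le\theta/2$. By Proposition 1 and (2.2),
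$$P_f(U\le\theta/2)\le\frac{4\operatorname{Var}_f(U)}{\theta^2}\le\frac{48A\varepsilon}\theta+\frac{144A\varepsilon^2}{\theta^2}\le\frac{192A\varepsilon}\theta\le\frac\beta2. \tag{B.4}$$
This proves the first claim of Theorem 1. The second follows from
$$2\theta=2\langle\psi,K*\psi\rangle\ge\|\psi\|_2^2-\|\psi-K*\psi\|_2^2 .$$

For Theorem 2, take $M=\max\{1,R'\}$. If $f\in\mathcal S$ and $\|\psi\|_2^2>R^2h^{2\delta}+C_0\varepsilon$, then (2.4) gives $\theta>C_0\varepsilon/\sqrt e$. This implies (2.3), because $4400\sqrt e<7300$. ∎

### B.6 Proof of Theorem 3 and Corollary 1

These steps are the usual ones [4, 1]. A union bound gives $P_{f_1\otimes f_2}(E_\alpha)\le\alpha$, so $u_\alpha\ge\alpha$. Hence $\Delta_\alpha\ge\Delta^{\lambda,\mu}_{\alpha\exp(-\omega_{\lambda,\mu})}$ for each $(\lambda,\mu)\in\mathcal W$, and Theorem 3 follows from Theorem 2.

For the corollary, let $h_n=(\log\log n/n)^{2/(4\delta+d)}$ and choose $j$ with $h_n/2<2^{-j}\le h_n$. We have $2/(4\delta+d)<2/d$ and $\omega_j=2\log\log n+O(1)$. So, for $n\ge n_0(d,\alpha,\delta)$, we have $1\le j\le J_n$ and
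$$1<\log(1/\alpha)+\omega_j\le3\log\log n\le\log n\le n2^{-jd/2}.$$
This bandwidth is therefore admissible in Theorem 3, which gives
$$\rho(\Delta_\alpha,\mathcal S,\beta)^2\le R^2h_n^{2\delta}+\frac{3C_0\log\log n}{n(h_n/2)^{d/2}}=\big(R^2+3\cdot2^{d/2}C_0\big)h_n^{2\delta}.\qquad∎$$

### B.7 Proof of Theorem 4

*The alternatives.* Let $L=\max\{1,2/R'\}$, and let $f_0$ be the uniform density on $[0,L]^d$. Fix a nonzero $g_0\in C_c^\infty((0,1))$ with $\int g_0=0$ and $|g_0|\le1$, and let $g=g_0^{\otimes d}$. For a constant $c\in(0,1]$ chosen below, put
$$D=\lceil n^{2/(4\delta+d)}\rceil,\qquad a=cD^{-\delta},\qquad b=L/D .$$
For signs $\sigma=(\sigma_j)$ indexed by $j\in\{0,\dots,D-1\}^d$, define
$$f_\sigma=f_0+\psi_\sigma,\qquad\psi_\sigma(z)=aL^{-d}\sum_j\sigma_j\,g(z/b-j).$$
The bumps have disjoint supports and integrate to zero in each coordinate. So $f_\sigma$ is a density whose marginals are uniform and have product $f_0$. It and its marginals are bounded by $2/L\le R'$. Moreover,
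$$\|\psi_\sigma\|_2=aL^{-d/2}\|g\|_2\ge c\,2^{-\delta}L^{-d/2}\|g\|_2\;n^{-2\delta/(4\delta+d)}. \tag{B.5}$$

*Smoothness.* Let $s=\lceil\delta\rceil$, and let $\mathcal L$ be the Laplacian. We have $\|u\|^{2\delta}\le b^{-2\delta}(1+b^{4s}\|u\|^{4s})$. By Plancherel's formula and the disjointness of the supports,
$$(2\pi)^{-d}\int\|u\|^{2\delta}|\hat\psi_\sigma|^2\le b^{-2\delta}\big(\|\psi_\sigma\|_2^2+b^{4s}\|\mathcal L^s\psi_\sigma\|_2^2\big)=c^2L^{-d-2\delta}\big(\|g\|_2^2+\|\mathcal L^sg\|_2^2\big).$$
Thus every $f_\sigma$ belongs to $\mathcal S$ once $c$ is small enough, independently of $n$.

*The likelihood ratio.* Let $\sigma$ and $\sigma'$ be independent uniform sign vectors, and let $\Lambda=\mathbb E_\sigma\prod_{i\le n}(f_\sigma/f_0)(Z_i)$. With $\gamma=a^2D^{-d}\|g\|_2^2\le a^2D^{-d}$, we have
$$0\le\int_{[0,L]^d}\frac{f_\sigma f_{\sigma'}}{f_0}=1+\gamma\sum_j\sigma_j\sigma_j' .$$
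Using $1+t\le e^t$ and $\cosh t\le e^{t^2/2}$,
$$\mathbb E_{f_0}\Lambda^2=\mathbb E_{\sigma,\sigma'}\Big(1+\gamma\sum_j\sigma_j\sigma'_j\Big)^n\le\cosh(n\gamma)^{D^d}\le\exp\Big(\frac{c^4n^2}{2D^{4\delta+d}}\Big)\le e^{c^4/2}.$$
For a test $\Delta$ of level $\alpha$, Cauchy–Schwarz then gives
$$\mathbb E_\sigma P_{f_\sigma}(\Delta=1)=\mathbb E_{f_0}[\Lambda\Delta]\le\alpha+\mathbb E_{f_0}|\Lambda-1|\le\alpha+\big(e^{c^4/2}-1\big)^{1/2}.$$
This is less than $1-\beta$ for small $c$. Hence $P_{f_\sigma}(\Delta=0)>\beta$ for some $\sigma$, and so $\rho(\Delta,\mathcal S,\beta)\ge\|\psi_\sigma\|_2$. We conclude with (B.5). ∎

This completes the proof of the main result of [1].

### B.8 Proof of Theorem 5

Let the data have law $P_f$ and let $\tau$ be an independent uniform permutation. Form $W_i$, $H_{ij}$ and $T$ from the permuted sample. This sample is exchangeable, so point 1 of Lemma 1 applies to it. The bound $|H|\le1/v$ is unchanged, and the proof of Lemma 2 used the law of the $W_i$ only through (a) and (b). We check both, with $A'$ in place of $A$.

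*Fact (a).* Exchanging $\tau(2i-1)$ and $\tau(2i)$ preserves the law of $\tau$. It changes the sign of $\nu_{W_i}$ and leaves the other pairs unchanged. So a product in which $i$ occurs exactly once has mean zero.

*Fact (b).* Fix $\tau$. By (B.1), $\prod_F|H_{ij}|$ is at most $4^{-s}$ times a sum of $16^s$ monomials, each with $s$ factors $k$ and $s$ factors $l$. In a monomial, these factors form a forest on the variables $X_a,Y_a$, since a cycle would project to a closed walk in $F$ with no repeated edge.

A monomial involves at most $4s$ observations. For each of them, join the vertices $x_a$ and $y_a$ by an edge of weight $f(x_a,y_a)$. The mean of the monomial is the Lebesgue integral of the product of all edge weights.

Extend the forest of $k$- and $l$-edges to a spanning forest of this graph, and bound the unused $f$-edges by $M$. Each tree contains an $f$-edge, since it has vertices of both kinds. Integrate out leaves until only that edge remains; its integral is 1. Removing a leaf costs a factor 1 for a $k$- or $l$-edge, and at most $\max\{\|f_1\|_\infty,\|f_2\|_\infty\}\le M$ for an $f$-edge. Each monomial thus has mean at most $M^{4s}$, which proves (b) with $A'=4M^4$.

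*Conclusion.* Inequality (B.3) now holds for $U^\tau$, with $A'$ in place of $A$. If $\theta\ge4400A'\varepsilon/\beta$, it follows that
$$\mathbb P(U^\tau>\theta/2)\le\Big(\frac\beta{4e}\Big)^r\le\frac{\alpha\beta}4 .$$
If the test does not reject, then either $U\le\theta/2$, or at least $\lfloor\alpha(B+1)\rfloor\ge\alpha B/2$ of the $U^{\tau_b}$ exceed $\theta/2$. The first event has probability at most $\beta/2$ by (B.4). So does the second, by Markov's inequality. The statement on the aggregated test follows as in Sections B.5 and B.6. ∎
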